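# Length, area and intersection on surfaces: the length-product conjecture and the infimum of KVol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Balacheff, Karam and Parlier on the minimal length product of a homology basis of a Riemannian surface. It follows that the infimum of the algebraic interaction strength KVol over Riemannian surfaces of genus $g$ has order $g/\log^2 g$. We then prove that $\mathrm{KVol}>g$ on every translation surface of genus $g\ge2$ with one cone point. This bound is sharp and settles conjectures of Cheboui–Kessi–Massart and of Boulanger.

## 1. Introduction

For a closed oriented surface $X$ with a Riemannian metric, possibly with cone points, put
$$K(X)=\sup_{\alpha,\beta}\frac{|\mathrm{Int}(\alpha,\beta)|}{\ell(\alpha)\ell(\beta)},\qquad \mathrm{KVol}(X)=\mathrm{Area}(X)\,K(X).$$
Here $\alpha,\beta$ are closed curves and Int is the algebraic intersection number. Massart and Muetzel [MM] showed that $1\le \mathrm{KVol}<\infty$. The invariant has been computed on several families of Veech surfaces [BLM, Bo1, BP, Bo3]. We ask how small it can be in a given genus.

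### Riemannian surfaces

Let $\Sigma$ be a closed connected Riemannian surface and $b=\dim H_1(\Sigma;\mathbb Z_2)$. Balacheff, Karam and Parlier proved an analogue of Minkowski's second theorem: some $\mathbb Z_2$-homology basis has length product at most $2^b\mathrm{Area}(\Sigma)^{b/2}$ [BKP, Corollary 1.2]. They conjectured the following much stronger bound [BKP, Conjecture 1.6].

**Theorem A.** *There is a universal constant $C$ such that every closed connected Riemannian surface $\Sigma$ with $b\ge2$, orientable or not, has a $\mathbb Z_2$-homology basis of closed geodesics $\gamma_1,\dots,\gamma_b$ with*
$$\prod_{i=1}^b\ell(\gamma_i)\le (C\log b)^b\Big(\frac{\mathrm{Area}(\Sigma)}{b}\Big)^{b/2}.$$

For orientable surfaces of genus $g$, this was known under a lower bound on the normalized homological systole, using [BPS]. The analogous bound for only $g$ independent curves was also known [BKP, Propositions 1.8 and 1.9]. The Buser–Sarnak surfaces [BuS] show that Theorem A is optimal up to the value of $C$.

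**Corollary.** *Every closed orientable Riemannian surface $\Sigma$ of genus $g\ge1$ has two closed geodesics with odd intersection number and length product at most $C^2\log^2(2g)\,\mathrm{Area}(\Sigma)/(2g)$. Hence*
$$\mathrm{KVol}(\Sigma)\ge \frac{2g}{C^2\log^2(2g)}.$$

This was known for hyperbolic metrics ([BKP, Theorem 1.10], see also [JP]) and under a systole assumption. Boulanger asked whether it holds in general, and noted that the Buser–Sarnak surfaces give an upper bound of the same order [Bo2, §1].

### Translation surfaces with one cone point

Let $\mathcal H(2g-2)$ be the stratum of translation surfaces of genus $g\ge 2$ with one cone point. Cheboui, Kessi and Massart [CKM] showed that $\inf_{\mathcal H(2)}\mathrm{KVol}\le2$. They conjectured that the infimum equals $2$ and is not attained. Boulanger [Bo2] showed that the infimum is at most $g$ on every connected component of $\mathcal H(2g-2)$, and conjectured that the infimum on the stratum equals $g$. Even the case $g=2$ is listed as open in [Bo3]. I know of no earlier lower bound on the whole stratum beyond that of [MM].

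Write $\mathrm{sys}(X)$ for the length of the shortest saddle connection.

**Theorem B.** *Every $X\in\mathcal H(2g-2)$, $g\ge2$, satisfies*
$$\mathrm{Area}(X)\ \ge\ \frac{g}{K(X)}+\frac{\pi-3}{4}\,(g-1)\,\mathrm{sys}(X)^2 .$$
*In particular $\mathrm{KVol}(X)>g$. With [Bo2], the infimum of KVol on each connected component of $\mathcal H(2g-2)$ is therefore $g$, and it is not attained.*

The remainder has the right order. The surfaces $L_g^n$ of [Bo2] have $\mathrm{sys}=1$, area $g(n+1)-1$ and $K\le (n+1)^2/n^3+6/n^2$. They thus satisfy $\mathrm{Area}-g/K\le 10g$.

### Method

Boulanger [Bo1], following [BLM], bounds $K$ from above on regular polygons by cutting curves into segments whose lengths and intersections can be estimated together. In particular, each intersection with a short curve is paid for by crossing a cylinder. Our lower bounds on arbitrary surfaces also involve cutting curves into segments.

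For Theorem A, the segments come from the conformal structure. A long cylinder crossing is paired with the short core curve it intersects, and the modulus cancels in the product of their lengths. We combine this with the classical length–area method and with a weighted version of the edge-deletion argument for graphs in [BPS, BKP].

For Theorem B, we cut along level sets of the distance to the cone point and convert the cost of each intersection into area. A related Gauss–Bonnet estimate is used in [BDMM] to find $g$ short independent loops, which need not intersect.

## 2. Proof of Theorem A

In this section homology has $\mathbb Z_2$ coefficients, $A=\mathrm{Area}(\Sigma)$, and $\lesssim$ denotes inequality up to a universal factor. The case $b=2$ follows from [BKP, Corollary 1.2], so let $b\ge3$. The metric is then conformal to a hyperbolic metric $h$ of area $2\pi(b-2)$. The symbols $\ell$ and Area always refer to the original metric.

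### 2.1 Tubes

Apply the collar theorem [Bu, §4.1] to $h$, passing to the orientation cover if necessary. Around each simple closed geodesic shorter than a small universal constant, take the collar bounded by equidistant curves of $h$-length $1$. This gives $\lesssim b$ disjoint *tubes* in $\Sigma$. Let $\Theta$ be the closure of their complement. For a universal $r>0$ the following hold.

- Each tube is conformally a cylinder $\mathbb R/\mathbb Z\times[-M/2,M/2]$ with $M\ge2$, or the Möbius band obtained from one by identifying $(\theta,t)$ with $(\theta+\frac12,-t)$.
- The circles $t=0$ are at $h$-distance more than $10r$ from $\Theta$. Distinct boundary circles of $\Theta$ are more than $10r$ apart.
- The $h$-discs of radius $10r$ centred in $\Theta$ are embedded.

Let $T$ be a cylindrical tube, on which the metric is $\lambda^2(d\theta^2+dt^2)$. Cauchy–Schwarz gives $\iint\lambda\le\sqrt{M\,\mathrm{Area}(T)}$. So there are a circle $\alpha_T=\{t=\text{const}\}$ and a crossing segment $\beta_T=\{\theta=\text{const}\}$ with
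$$\ell(\alpha_T)\le\sqrt{\mathrm{Area}(T)/M},\qquad \ell(\beta_T)\le\sqrt{M\,\mathrm{Area}(T)}. \tag{1}$$

If $T$ is a Möbius band, apply the same argument to the part $|t|\le1$. It gives a segment $\{\theta_0\}\times[-1,1]$ and a circle $t=t_0\in(0,1]$, both of length $\lesssim\sqrt{\mathrm{Area}(T)}$. The part $|t|\le t_0$ of the segment, together with half of the circle, is a loop $\eta_T$ generating $H_1(T)$. It satisfies $\ell(\eta_T)\lesssim\sqrt{\mathrm{Area}(T)}$.

### 2.2 A graph of segments

**Lemma 1.** *There are a finite graph $\Gamma$ with $\lesssim b$ edges, a map $\varphi:\Gamma\to\Sigma$, numbers $x_e\ge0$ and $M_e\ge1$ for each edge $e$, and a closed curve $\alpha_e$ for each edge with $M_e>1$, such that:*

1. *$\varphi_*:H_1(\Gamma)\to H_1(\Sigma)$ is onto;*
2. *$\ell(\varphi(e))\le x_e\sqrt{M_e}$, $\ \ell(\alpha_e)\le x_e/\sqrt{M_e}$, and $L:=\sum_e x_e\lesssim\sqrt{bA}$;*
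3. *modulo 2, $\alpha_e\cdot\alpha_{e'}=0$, and $\alpha_e\cdot\varphi(z)$ is the coefficient of $e$ in $z$, for every cycle $z$ of $\Gamma$.*

*Proof.* Choose a maximal $r$-separated set $\{y_i\}\subset\Theta$ for the distance $d_h$. It has $\lesssim b$ points. The discs $B_i=B_h(y_i,3r)$ cover each point a bounded number of times. By Cauchy–Schwarz in polar coordinates, some $h$-circle $C_i$ about $y_i$, of radius in $(2r,3r)$, has $\ell(C_i)\lesssim\sqrt{\mathrm{Area}(B_i)}$. Hence $\sum_i\ell(C_i)\lesssim\sqrt{bA}$.

Give $\Gamma$ one vertex $i$ for each $y_i$, mapped to a point of $C_i$. There are three kinds of edges.

(a) If $i\ne j$ and $d_h(y_i,y_j)\le3r$, then $C_i$ and $C_j$ meet, because their radii differ by less than $r$ and have sum greater than $4r$. Join $i$ to $j$ by an edge mapped to an arc of $C_i$ followed by an arc of $C_j$. Put $M_e=1$ and $x_e=\ell(C_i)+\ell(C_j)$.

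(b) For each Möbius tube $T$, add a new vertex with a loop mapped to $\eta_T$. Put $M_e=1$ and $x_e=\ell(\eta_T)$.

(c) For each cylindrical tube $T$ of modulus $M$, choose $y_i$ and $y_j$ within $h$-distance $r$ of the two ends of $\beta_T$. Join $i$ to $j$ by an edge which follows $C_i$ to the first point of $\beta_T$ on $C_i$, then $\beta_T$ to its last point on $C_j$, then $C_j$. Put
$$M_e=M,\qquad \alpha_e=\alpha_T,\qquad x_e=\sqrt{\mathrm{Area}(T)}+\ell(C_i)+\ell(C_j).$$

Each $C_i$ is used a bounded number of times, so property 2 follows from (1) and Cauchy–Schwarz.

The curves $\alpha_T$ are disjoint and two-sided. Each is homologous to the middle circle of its tube. That circle is crossed once by the edge of that tube and is missed by all other edges. This gives property 3.

Finally, $H_1(\Sigma)$ is generated by the loops $\eta_T$ and by closed curves made of paths in $\Theta$ and whole segments $\beta_T$. Cut the paths in $\Theta$ into segments of $h$-length at most $r$. Assign to each cut point some $y_i$ within distance $r$, using the choices of (c) at the ends of the $\beta_T$. This gives a closed walk in $\Gamma$. Its image is homotopic to the original curve, because discs of radius $10r$ are embedded. This gives property 1. ∎

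### 2.3 Choosing the basis

We use the girth bound of Bollobás–Thomason and Bollobás–Szemerédi [BT, BSz]: *a metric graph with first Betti number $i\ge1$ and total length at most $L$ contains a simple cycle of length $\lesssim L\log(i+1)/i$.* Connectedness is not needed, since components can be joined at a point without creating cycles.

Give $\Gamma$ the edge lengths $x_e$, and let $k\lesssim b$ be its first Betti number. For $i=k,k-1,\dots,1$, choose a shortest simple cycle $z_i$ of the current graph, and delete an edge $e_i$ of $z_i$ for which $M_e$ is largest. The $z_i$ form a basis of $H_1(\Gamma)$. For a universal $C_1\ge1$,
$$\ell(\varphi(z_i))\le\sqrt{M_{e_i}}\ \frac{C_1L\log b}{i}. \tag{2}$$

Let $I=\{i:M_{e_i}>1\}$ and $n=|I|$. The cycle $z_j$ contains $e_j$ but no $e_i$ with $i>j$. By property 3, the matrix $(\alpha_{e_i}\cdot\varphi(z_j))_{i,j\in I}$ is triangular with ones on the diagonal, while $\alpha_{e_i}\cdot\alpha_{e_j}=0$. So the $2n$ classes $\alpha_{e_i},\varphi(z_i)$ with $i\in I$ have an invertible intersection matrix and are independent. By property 1, we can complete them to a basis of $H_1(\Sigma)$ using curves $\varphi(z_j)$ with $j\notin I$.

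In the length product of this basis, the factors $\sqrt{M_{e_i}}$ in (2) cancel against those in the bounds for $\ell(\alpha_{e_i})$. The $b-n$ cycles used have distinct indices, and $\prod_{i\in I}x_{e_i}\le L^n/n!$. The product is therefore at most
$$\frac{L^n}{n!}\cdot\frac{(C_1L\log b)^{b-n}}{(b-n)!}\le\frac{(2C_1L\log b)^b}{b!}\le\Big(\frac{6C_1L\log b}{b}\Big)^b .$$
Now use $L\lesssim\sqrt{bA}$, and replace each curve by a shortest geodesic in its free homotopy class. This proves Theorem A. ∎

*Proof of the Corollary.* We argue as in [BKP]. The intersection matrix of the basis is invertible modulo 2. So there is a permutation $\tau$ with $\gamma_i\cdot\gamma_{\tau(i)}$ odd for every $i$. The smallest of the products $\ell(\gamma_i)\ell(\gamma_{\tau(i)})$ is at most $(\prod_i\ell(\gamma_i))^{2/b}$, where $b=2g$. ∎

## 3. The contour tree of a translation surface

The rest of the paper proves Theorem B and is independent of Section 2. Let $p$ be the cone point of $X$, let $\rho=d(p,\cdot)$, and put $\delta=(\pi-3)/4$.

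### 3.1 Normalization

Call $X$ *generic* if no two saddle connections are perpendicular and no three distinct holonomy vectors of saddle connections lie on a circle through $0$. For $M\in GL_2^+(\mathbb R)$, each possible failure of genericity of $MX$ imposes a nontrivial linear condition on $M^TM$. There are countably many such conditions, so $MX$ is generic for a dense set of $M$.

Area, $K$ and sys vary continuously with $M$, and Theorem B is scale invariant. It therefore suffices to prove
$$\mathrm{Area}(X)\ge g+\delta(g-1)\,\mathrm{sys}^2 \tag{3}$$
for generic $X$ with $K(X)<1$. We remain free to rescale slightly.

The open ball of radius $\mathrm{sys}/2$ about $p$ has area $(2g-1)(\frac34+\delta)\,\mathrm{sys}^2$. This gives (3) if $\mathrm{sys}\ge1$, so assume $\mathrm{sys}<1$.

### 3.2 Level sets

For $x\neq p$, the open Euclidean disc of radius $\rho(x)$ about $x$ is immersed in $X$. The points of its boundary circle that map to $p$ are the *feet* of $x$. Near $x$, the function $\rho$ is the minimum of the distances to these feet. A chord between two feet is a saddle connection. By genericity there are at most three feet, and they never form a right triangle.

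The points with two or three feet form the edges and vertices of the Voronoi graph $\mathcal V$. The corresponding chords and triangles form the dual Delaunay triangulation [MS, §4]. *Label* each Voronoi edge by the length of its chord. The local behaviour of $\rho$ is as follows.

- On an edge with label $e$, we have $\rho=\sqrt{e^2/4+d^2}$, where $d$ is the distance to the midpoint of the chord. If that midpoint lies on the edge, it is a *saddle* of $\rho$, at level $e/2$. The chord is then a loop of length $e$ on which $\rho<e/2$ except at the saddle.
- A vertex whose triangle is acute is a local maximum.
- From a vertex whose triangle is obtuse, $\rho$ increases along exactly one edge, the one with the largest label.

At every point other than $p$, the saddles and the maxima, some direction increases the distance to all the feet. So $\rho$ is topologically regular there.

Call the finitely many values of $\rho$ at saddles and Voronoi vertices *special*. Rescale so that $\frac12$ is not special. A *contour* is a component $c$ of $\{\rho=t\}$, for a non-special $t\in(0,\frac12]$. It is a simple closed curve made of circular arcs of radius $t$, with corners on $\mathcal V$.

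Let $P(c)$ be the sum of the labels at the corners of $c$. Let $2\pi\kappa(c)$ be the total turning of $c$, oriented as a boundary of $\{\rho\le t\}$. A corner with label $e$ contributes $-2\arcsin(e/2t)\le -e/t$ to the turning, so
$$\ell(c)\ge 2\pi t\,\kappa(c)+P(c). \tag{4}$$
For each component $F$ of $\{\rho\ge t\}$, Gauss–Bonnet gives
$$\sum_{c\subset\partial F}\kappa(c)=-\chi(F). \tag{5}$$

### 3.3 The tree

**Lemma 2.** *The connected surface $B=\{\rho\le\frac12\}$ is planar.*

*Proof.* We use Gromov's curve-factoring argument. Cut a closed curve in $B$ into segments of length at most $\varepsilon$, and join the cut points to $p$. This writes its class as a sum of loops of length at most $1+\varepsilon$. If $K(1+\varepsilon)^2<1$, any two such loops have intersection number zero. So the intersection form vanishes on $H_1(B)$. ∎

The Reeb graph of $\rho|_B$, that is, the space of components of level sets, is therefore a tree. Root it at $p$. Every point has a descending path to $p$, so $\rho$ increases away from the root.

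Call a contour *essential* if it does not bound a disc in $X\setminus\{p\}$. The essential contours at level $t$ are the boundary circles of the components of $\{\rho\ge t\}$ that are not discs. For $t=\frac12$, call these components *pieces* and their boundary circles *leaves*.

Let $\mathcal T$ be the union of the paths from the root to the leaves. By planarity, a contour lies in $\mathcal T$ exactly when it is essential. The vertices of $\mathcal T$ are the root, which has one child, the leaves, and the branch points. A branch point $\nu$ has $k_\nu+1\ge2$ children. Its *size* $s_\nu$ is twice its level. It contains a saddle, so $\mathrm{sys}\le s_\nu<1$.

**Lemma 3.** *A contour lying above a branch point of size $s$ has a corner with label at least $s$.*

*Proof.* Descend from the contour in the Reeb graph until first reaching a level component that contains a saddle. Its level is at least $s/2$. The level components passed on the way fill an annulus, which contains an ascending sector of one of these saddles. Follow $\mathcal V$ upwards in that sector. The first label is at least $s$, and labels increase at each vertex. The annulus contains no maximum, so the path reaches the contour. ∎

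### 3.4 An area identity

Let $N$ be the number of leaves, and let $W=\sum_Y|\chi(Y)|$, summed over the pieces. Suppose there are $N(t)$ essential contours at level $t$. They bound a connected planar surface containing $p$, so by (5) their numbers $\kappa(c)$ add up to $2g-N(t)$. Also $N-N(t)=\sum_{s_\nu>2t}k_\nu$. Hence
$$g=\frac{W+N}2,\qquad W+\sum_\nu k_\nu=2g-1, \tag{6}$$
and the sum of $\kappa(c)$ over the essential contours at level $t$ is $W+\sum_{s_\nu>2t}k_\nu$.

Define a measure $\mu$ on $X$ by multiplying area by $1-2\pi t\kappa(c)/\ell(c)$ on each essential contour $c$, and leaving it unchanged elsewhere. By (4) and the coarea formula, $\mu\ge0$, and an essential contour contributes at least $P(c)\,dt$ to $\mu$. Integrating the subtracted term over $0<t<\frac12$ gives
$$\mathrm{Area}(X)=\mu(X)+\frac\pi4\Big(W+\sum_\nu k_\nu s_\nu^2\Big). \tag{7}$$

## 4. Two estimates for $\mu$

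### 4.1 Collars

Two leaves are *partners* if they bound the same piece. A leaf is *paired* if it has a partner. For a paired leaf $v$, let $s_v$ be the size of its parent. Let $\sigma_v\le s_v$ be the largest size of the last common ancestor of $v$ and one of its partners.

**Lemma 4.** *There are disjoint sets $Z_v$, one for each paired leaf $v$, with*
$$\mu(Z_v)\ge\frac{s_v}{2\sigma_v}-\frac{s_v^2}2\ \ge\ \frac{1-s_v^2}{2}.$$
*The set $Z_v$ consists of the contours between $v$ and its parent, together with part of the piece $Y$ bounded by $v$.*

*Proof.* **Crossing $Y$ is long.** Let $v'$ be a partner of $v$, and let $s$ be the size of their last common ancestor. Take an arc in $Y$ from $v$ to $v'$. Close it to a loop $\gamma$ by two segments of length $\frac12$ ending at $p$.

The leaves $v,v'$ lie in the same component of $B\cap\{\rho\ge s/2\}$, but in different components of $B\cap\{\rho>s/2\}$. So the ends of the arc can also be joined by a path in $B\cap\{\rho\ge s/2\}$ that passes exactly once through some saddle of level $s/2$, from one ascending sector to the other. The resulting closed curve crosses the chord of that saddle exactly once.

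This curve differs from $\gamma$ by a cycle in $B$, and the chord is a loop of length $s$ in $B$. By Lemma 2, $\gamma$ also has intersection number $\pm1$ with the chord. Thus $\ell(\gamma)\ge1/s$. Put $R_v=(1/\sigma_v-1)/2$. The distance inside $Y$ then satisfies
$$d_Y(v,v')\ge 1/s-1\ge R_v+R_{v'}.$$
So the collars $\{d_Y(\cdot,v)<R_v\}$ are disjoint.

**Closed curves in $Y$ that are not contractible in $X$ have length at least $s_v$.** Suppose such a curve is shorter, and let $x$ be a point on it. Its two halves lift from the centre to the immersed disc of radius $\frac12$ about $x$. The endpoints of the lifts have the same image and differ by a vector $\xi$ with $0<|\xi|<s_v$. The immersion is a translation in charts, so it identifies all pairs of points of the disc differing by $\xi$. In particular it identifies $\pm\xi/2$.

Thus $x$ lies in a maximal open flat cylinder of circumference less than $s_v$. On the boundary of this cylinder $\rho<s_v/2$. So for $t$ slightly less than $s_v/2$, the cylinder contains the component of $\{\rho\ge t\}$ containing $Y$. It therefore contains three disjoint essential contours adjacent to one connected region: one just below the parent of $v$, and two just above it. This is impossible in an annulus, where one of the three would separate the other two.

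**Conclusion.** The class of $v$ in $H_1(X)$ is nonzero, since $\gamma$ crosses $v$ once. The level sets of $d_Y(\cdot,v)$ in the collar are homologous to $v$, so they have length at least $s_v$. By the coarea formula, the collar has area at least $s_vR_v$. (As usual in Besicovitch's argument, one first approximates the distance by smooth functions, so that almost all level sets are unions of closed curves.)

By Lemma 3, the contours between $v$ and its parent contribute at least $s_v(1-s_v)/2$ to $\mu$. Adding the two contributions proves the lemma. ∎

### 4.2 One-holed tori

Call an edge of $\mathcal T$ *toric* in either of two cases:

- its upper end is a leaf whose piece is a one-holed torus, in which case put $m=1$;
- its upper end is a branch point whose only children are the two leaves of an annular piece, in which case let $m$ be the size of that branch point.

Each contour $c_t$ on a toric edge bounds a one-holed torus $U_t$, which is a component of $\{\rho\ge t\}$. Since $g\ge2$, the lower end of the edge is a branch point. Denote its size by $\sigma=2r<m$. The set $U=\bigcup_t U_t$ is a component of $\{\rho>r\}$.

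**Lemma 5.** $\ \mu(U)+\dfrac{\pi m^2}{4}+\dfrac{\sigma^2}{4}\ge1.$

*Proof.* Suppose not. Let $P$ be the least value of $P(c_t)$ on the edge. We have $\mu(U)\ge 1-m^2+P(m/2-r)$, using Lemma 4 in the second case. By (5), $\mathrm{Area}(U)=\mu(U)+\pi(m^2/4-r^2)$. Our assumption therefore gives
$$P(m/2-r)+r^2<(1-\pi/4)m^2<0.215\,m^2, \tag{8}$$
$$\mathrm{Area}(U)+\pi r^2+r^2<1. \tag{9}$$
Let $H\subset H_1(X;\mathbb Z)$ be the image of $H_1(U)$. A closed curve with nonzero intersection with some class in $H$ must meet every $U_t$. Hence:

$(*)$ *Such a curve reaches the level $m/2$. If it passes through $p$, its length is at least $m$.*

**Step 1: a polygonal model.** By a *model* we mean a compact flat one-holed torus $S$ with polygonal boundary, together with a map to $X$. The map must embed the interior locally isometrically in $X\setminus\{p\}$, send the sides to saddle connections, and send $H_1(S)$ onto $H$. The side vectors of a model add up to zero, since $\partial S$ is null-homologous.

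Choose $t$ with $P(c_t)=P$. Pushing radially away from $p$ retracts $U_t$ onto $\mathcal V\cap U_t$. This retracts further onto the graph formed by the Voronoi vertices and the whole Voronoi edges contained in $U_t$. Glue the Delaunay triangles dual to these vertices along the sides dual to these edges. The result is a thickening of that graph, hence a model. Its sides correspond to the corners of $c_t$, so its perimeter is $P$.

By Lemma 3, some side has length at least $2r$. Since the side vectors add up to zero, $P\ge4r$. We claim that
$$4r\le P<0.54\,m. \tag{10}$$
Otherwise, the left side of (8) is at least $\max(0.54m,4r)\,(m/2-r)+r^2$. This function of $r$ decreases on $[0,0.135m]$ and is concave on $[0.135m,m/2]$. Its values at $0.135m$ and $m/2$ are $0.215325\,m^2$ and $0.25\,m^2$. This contradicts (8).

**Step 2: a convex hole.** Among models of perimeter at most $P$, let $S$ have the fewest sides. We show that all its interior angles are at least $\pi$.

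Suppose one is smaller. Replace the two adjacent sides by a shortest path in $S$ homotopic to them with fixed endpoints. This path is strictly shorter. It cannot lie in $\partial S$, because $\pi_1(\partial S)$ injects into $\pi_1(S)$. So it contains a straight diagonal of $S$ of length less than $P<m$. By $(*)$, this diagonal separates $S$, so it cuts off a disc. Removing the disc gives a model with fewer sides and no larger perimeter, a contradiction.

By Gauss–Bonnet, the side vectors of $S$ now rotate monotonically through a total angle $2\pi$. As they add up to zero, they are the sides of a convex polygon $Q$, possibly a doubly traversed segment. Gluing $Q$ to $S$ gives a flat torus $T=\mathbb C/\Lambda$ without cone points.

Let $P_0\le P$ be the perimeter of $Q$ and $D$ its diameter. Put $A=\mathrm{Area}(S)$ and $\Delta=\mathrm{Area}(T)$. By (10),
$$D\le P_0/2<0.27\,m.$$

Take a reduced basis $u_1,u_2$ of $\Lambda$, with $|u_1|\le|u_2|$ and angle $\theta\in[\pi/3,\pi/2]$. We claim that
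$$|u_1|\ge m,\qquad \Delta/|u_i|>D\quad(i=1,2). \tag{11}$$
On $\partial S$ we have $\rho\le D/2$. By $(*)$, some point of $S$ is therefore at distance at least $(m-D)/2>0.36m$ from $Q$. The diameter of $T$ is at most $|u_2|$, so $\Delta/|u_1|=|u_2|\sin\theta>0.31m>D$.

A supporting line of $Q$ parallel to $u_1$ thus projects to a loop in $S$ through a vertex. By $(*)$, $|u_1|\ge m$. Finally $\Delta/|u_2|=|u_1|\sin\theta>D$, which proves (11).

**Step 3: an upper bound for $A$.** The closed $r$-neighbourhood of $Q$ embeds in $T$, because $D+2r<|u_1|$. Its complement is connected and has area $A-P_0r-\pi r^2$. This complement lies in $\{\rho>r\}$. It carries $H$, so it meets $U$ and is therefore contained in $U$.

By (9), $A<1+P_0r-r^2$. By (10), $r-r^2/P_0\le r-r^2/P\le 3P/16<0.102\,m$. Hence
$$A<1+0.102\,mP_0. \tag{12}$$
The isoperimetric inequality gives $\Delta\le A+P_0^2/(4\pi)<1.08$. Consequently
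$$m\le|u_1|\le|u_2|=\frac{\Delta}{|u_1|\sin\theta}<\frac{5}{4m}. \tag{13}$$

**Step 4: the hole gives a shortcut.** Choose $u\in\{u_1,u_2\}$ so that the length $w$ of the orthogonal projection of $Q$ to $\mathbb Ru$ is the larger of the two. Then $Q$ lies in a rhombus of perimeter $4w/\sin\theta$ and diameter $w/\sin(\theta/2)$. So
$$w\ge\frac{\sqrt3}8P_0,\qquad D\le2w. \tag{14}$$

Use coordinates $(x,y)$ with $u=(|u|,0)$. Let $z_+$ and $z_-$ be vertices of $Q$ with largest and smallest $x$. By (11), the open segment from $z_+$ to $z_-+u$ misses $Q+\Lambda$. Both of its ends map to $p$, so it defines a closed curve $\alpha$ in $X$. Its length $a$ satisfies
$$a^2\le|u|^2-2|u|w+D^2\le|u|^2-2w(|u|-D). \tag{15}$$
The curve $\alpha$ intersects closed curves in the interior of $S$ as the class $u$ does in $T$. Each side of $S$ is also a loop in $X$. Its intersection number with $\alpha$ is zero, because $K<1$ and $aD\le|u|D<1$ by (13).

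**Step 5: a lower bound for $A$.** On the lifts of $p$ to the universal cover of $X$, define $f(\gamma\tilde p)=\mathrm{Int}(\alpha,\gamma)/a$ for $\gamma\in\pi_1(X,p)$. Since $K<1$, this function is 1-Lipschitz. McShane's extension
$$f(z)=\inf_\gamma\big(f(\gamma\tilde p)+d(z,\gamma\tilde p)\big)$$
is 1-Lipschitz and has the same periods.

Pull $f$ back to the plane with the holes $Q+\Lambda$ cut out. By Step 4 it is single-valued there, and we may normalize it to vanish at all vertices of $Q$. If $(u,u')$ is a positively oriented basis of $\Lambda$, then $f$ has period $0$ along $u$ and $1/a$ along $u'$. So $f-\lambda y$ is $\Lambda$-periodic, where $\lambda=|u|/(a\Delta)$.

Since $\oint_{\partial S}y\,dx=\mathrm{Area}(Q)$, Green's formula gives
$$A\ge\iint_S\partial_yf=\lambda A-\oint_{\partial S}(f-\lambda y)\,dx=\frac{|u|}a-\oint_{\partial S}f\,dx .$$
Each side has length at most $D$, and $f$ vanishes at its ends. So the mean of $|f|$ on each side is at most $D/4$. As $\oint|dx|=2w$, we obtain $A\ge|u|/a-Dw/2$.

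Put $q=1/|u|$, so that $0.8m\le q\le1/m$ by (13). From (15) and $(1-\tau)^{-1/2}\ge1+\tau/2$ we get $|u|/a\ge1+w(q-Dq^2)$. The function $q-Dq^2$ increases on $[0,1/m]$, and $m\le1$. Using (14),
$$A-1\ge w\,(0.8m-0.64D-0.5D)\ge0.49\,wm\ge0.105\,mP_0 .$$
This contradicts (12). ∎

## 5. Proof of Theorem B

By (6) and (7), and since $\pi/4=\frac34+\delta$,
$$\mathrm{Area}(X)-g=\Big[\mu(X)+\frac W4+\frac34\sum_\nu k_\nu s_\nu^2\Big]-\frac N2+\delta\Big(W+\sum_\nu k_\nu s_\nu^2\Big). \tag{16}$$

View the last term as a sum of $2g-1$ terms. Each piece $Y$ contributes $|\chi(Y)|$ terms equal to $\delta$, and each branch point $\nu$ contributes $k_\nu$ terms equal to $\delta s_\nu^2$. Each term is at least $\delta\,\mathrm{sys}^2$.

For each toric edge, set aside the term $\delta m^2$ belonging to its upper end. The sets $U$ of distinct toric edges are disjoint one-holed tori, so there are at most $g$ of them. The remaining terms thus add up to at least $\delta(g-1)\,\mathrm{sys}^2$.

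To prove (3), it now suffices to distribute the bracket in (16), together with the terms set aside, so that each leaf receives at least $\frac12$.

Call a branch point a *cherry* if it has exactly two children and both are paired leaves. Every other branch point, of size $s$, gives $s^2/2$ to each child that is a paired leaf and $s^2/4$ to each other child. This costs at most its allowance $\frac34k_\nu s^2$. Indeed, if $k_\nu=1$ then at most one child is a paired leaf, and if $k_\nu\ge2$ then $(k_\nu+1)/2\le3k_\nu/4$.

First consider the leaves whose parent is not a cherry.

1. *A paired leaf $v$.* It receives $\mu(Z_v)+s_v^2/2\ge\frac12$, by Lemma 4.

2. *The only leaf of a piece $Y$ of genus at least 2.* It receives $|\chi(Y)|/4\ge\frac34$.

3. *The only leaf of a piece of genus 1.* It receives $\mu(U)+\frac14+\delta+\sigma^2/4$. This is at least $\frac12$, by Lemma 5 with $m=1$.

Now consider a cherry of size $s$. It keeps its own allowance $\frac34s^2$ and needs a total of $1$ for its two leaves $v,v'$.

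4. *The leaves bound different pieces.* Their partners lie elsewhere in the tree. So the parent of the cherry is a branch point, of size $\sigma<s$, and $\sigma_v,\sigma_{v'}\le\sigma$. From $Z_v$, $Z_{v'}$, its own allowance and its parent, the cherry receives at least
$$\Big(\frac s\sigma-s^2\Big)+\frac34s^2+\frac{\sigma^2}4=\frac s\sigma-\frac{s^2-\sigma^2}4 .$$
This is at least $1$, since $s/\sigma-1\ge s-\sigma\ge(s^2-\sigma^2)/4$.

5. *The leaves bound the same piece $Y$, and $\chi(Y)<0$.* If $Y$ has $n$ leaves, then $|\chi(Y)|\ge\max(1,n-2)\ge\lfloor n/2\rfloor$. So $Y$ can give $\frac14$ to each such cherry. With $Z_v$ and $Z_{v'}$, the cherry receives at least $(1-s^2)+\frac34s^2+\frac14\ge1$.

6. *The leaves bound an annular piece.* The edge below the cherry is toric, with $m=s$. The cherry receives $\mu(U)+(\frac34+\delta)s^2+\sigma^2/4\ge1$, by Lemma 5.

These cases cover all leaves. Each set $U$ used in case 3 or 6 contains only the piece of that case. So these sets are disjoint from one another and from the sets $Z_v$ used in cases 1, 4 and 5, and nothing is counted twice.

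This proves (3), and with it the inequality of Theorem B. Since $\mathrm{sys}(X)>0$, we obtain $\mathrm{KVol}(X)>g$. ∎
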